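\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,array}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\title[Sharp volume tests for decay of mass]{Sharp Volume Tests for Decay of Mass
and Local Extinction of Critical Branching Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
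\begin{document}

\begin{abstract}
We study nonnegative solutions of $u_t+\phi(-\Delta)u+\psi(u)=0$ on complete
Riemannian manifolds, with no hypothesis on curvature or on the heat kernel.
We determine which upper bounds for the volume $V(R)$ of balls force the mass
of every solution to tend to zero. When $\psi$ is a branching mechanism, this
is the local extinction of a critical branching system. For the Laplacian and
a general absorption term the condition is
$\int^\infty R\dd R/F(V(R))=\infty$, where
$F(v)=\int_{1/(2+v)}^1\mathrm ds/\psi(s)$. For $\psi(s)=s^{1+\beta}$ and an
arbitrary subordinate Brownian motion it is
$\int^\infty V(\sqrt s)^{-\beta}\,U(\mathrm ds)=\infty$, where $U$ is the
renewal measure of the subordinator. Neither condition can be weakened: every
nondecreasing bound that violates it is obeyed by a model manifold on which
mass persists. For the Laplacian at critical volume growth we also obtain the
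Euclidean rate of decay. Both tests hold on weighted manifolds and on weighted
graphs with jumps of unbounded length.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{The problem and its setting}
Let $M$ be a connected, complete, noncompact Riemannian manifold without
boundary, and let $\mu$ be its volume measure. We consider nonnegative
integrable solutions of
\begin{equation}\label{eq:main}
 u_t+\phi(-\Delta)u+\psi(u)=0\qquad\text{in }(0,\infty)\times M .
\end{equation}
The basic example is $\phi(\lambda)=\lambda^{\alpha/2}$ and
$\psi(s)=s^{1+\beta}$, with $0<\alpha\le2$ and $\beta>0$. The mass
$m(t)=\int_Mu(t)\dd\mu$ decreases. It tends to zero when diffusion dilutes the
solution too slowly to make the absorption negligible. Fix $o\in M$ and put
$r(x)=d(o,x)$, $B_R=\{r<R\}$ and $V(R)=\mu(B_R)$. We ask exactly which upper
bounds for $V$ force $m(t)\to0$, whatever the rest of the geometry may be.

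The question has a probabilistic form. Let particles move independently with
generator $-\phi(-\Delta)$, and let each be replaced, at rate one, by a random
number of offspring with mean one. Start from a Poisson field of intensity
$\mu$. Branching does not change the expected population, yet every compact
set may be empty at large times with probability close to one. This is called
\emph{local extinction}. It is decided by the decay of mass in
\eqref{eq:main}, with $\psi$ determined by the offspring law.

\subsection{Decay of mass, local extinction, and earlier results}
In $\R^n$ the mass tends to zero in the basic example if and only if
$n\beta\le\alpha$. For the equation see Gmira--V\'eron \cite{GV} and
Fino--Karch \cite{FK}. For branching systems see Dawson \cite{Da}, Kallenberg
\cite{Ka} and Gorostiza--Wakolbinger \cite{GW}. Kallenberg's backward tree
gives a criterion in terms of the motion, and it extends to inhomogeneous
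systems \cite{LMW}. To apply such a criterion one needs lower bounds for
transition probabilities.

The classical bounds that use volume alone lose a logarithm. Under polynomial
growth they confine the heat to a ball of radius $C\sqrt{t\log t}$; see
Coulhon--Grigor'yan \cite{CG}. Barlow--Perkins \cite{BP} showed that symmetric
walks in $\mathbb Z^d$ can travel that far. For $\alpha=2$, this confinement
gives decay of mass when $V(R)\le CR^{2/\beta}$, but only at the rate
$(\log\log t)^{-1/\beta}$. It gives nothing when
$V(R)\asymp R^{2/\beta}(\log R)^\gamma$ with $\gamma>0$. By contrast, sharp
integral tests have long been known for two linear properties:
\begin{equation}\label{eq:classical}
 \int^\infty\frac{R\dd R}{V(R)}=\infty
 \qquad\text{and}\qquad
 \int^\infty\frac{R\dd R}{\log(2+V(R))}=\infty
\end{equation}
imply recurrence and stochastic completeness, respectively \cite{Gr99}.

\subsection{Recent work and the place of the present results}
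Integral volume tests were obtained in 2026 for nonlinear \emph{sources}.
Qin--Sun \cite{QS} treat elliptic and parabolic problems on manifolds.
Gu--Hao--Huang--Sun \cite{GHHS1,GHHS2} treat Lane--Emden and Fujita problems
on graphs, and Cheng \cite{Ch} treats fractional Lane--Emden inequalities.
These are nonexistence theorems for supersolutions. Solutions of
\eqref{eq:main} always exist, and they are subsolutions of the linear equation.

For \emph{absorption}, the preprint \cite{Frac} proves decay of mass in the
subcritical and critical ranges for fractional diffusion on metric measure
spaces, using Gaussian heat kernel estimates. Kolkovska, L\'opez-Mimbela and
Ram\'irez-Gonz\'alez \cite{KLR} bound the remaining mass from below by means of
decay estimates for the linear semigroup. We have not seen a sharp volume
condition for decay of mass either proved or conjectured.

\subsection{Contributions, methods, and sharpness}
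We find this condition in two settings. Theorem~\ref{thm:local} concerns the
Laplacian with a general absorption term, which may come from any critical
offspring law. Its integral reduces to the two in \eqref{eq:classical} for
$\psi(s)=s^2$ and $\psi(s)=s$. Theorem~\ref{thm:sub} concerns power absorption
with any subordinate Brownian motion. Theorem~\ref{thm:sharp} is a converse to
both, and it requires no regularity of the volume bound beyond monotonicity.

The proof does not confine the heat. If mass stays in $B_{2R}$ until time
$R^2$, some of it is absorbed during $(R^2/4,R^2)$. If it leaves earlier, it
must cross $B_{2R}\setminus B_R$ at high density, and a comparable amount is
absorbed in that annulus. Both families of regions are disjoint along dyadic
radii, so the losses add up. A nonlocal equation is then compared with a heat
equation whose absorption coefficient decreases in time.

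Several ingredients are known. The truncation estimates are those used for
equations with integrable data by Boccardo--Gallou\"et \cite{BG}. Bounding a
flux by an entropy production goes back to Nash \cite{Na}. Summing estimates
for one fixed density over disjoint annuli, with Lipschitz cutoffs only, is
used for elliptic inequalities by Qin--Sun--Xiao \cite{QSX}.

Our equivalences concern all manifolds that obey a given volume bound. For an
individual manifold we prove necessity only under nonnegative Ricci curvature
and for power absorption.

Section~\ref{sec:results} contains the statements. Section~\ref{sec:tests}
proves the basic estimate, and Section~\ref{sec:proofs} derives the criteria
from it. The models are built in Section~\ref{sec:models}.
Section~\ref{sec:ext} treats weights and graphs.

\section{Main results}\label{sec:results}
\subsection{Motions, absorption terms, and solutions}
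Let $P_t=e^{t\Delta}$ be the heat semigroup and $p_t(x,y)$ its kernel. Let
$(S_t)$ be a nonzero subordinator without killing, so that
\[
 \Ex e^{-\lambda S_t}=e^{-t\phi(\lambda)},\qquad
 \phi(\lambda)=b_0\lambda+\int_{(0,\infty)}(1-e^{-\lambda x})\,\Pi(\mathrm dx).
\]
The semigroup generated by $-\phi(-\Delta)$ is $Q_t=\Ex P_{S_t}$. The renewal
measure is $U(\mathrm ds)=\int_0^\infty\Pb(S_t\in\mathrm ds)\dd t$, and we write
$U(s)=U([0,s])$. The strong Markov property and the identity
$\int e^{-\lambda s}\,U(\mathrm ds)=1/\phi(\lambda)$ give
\begin{equation}\label{eq:U}
 U(s+s')\le U(s)+U(s'),\qquad U(s)\le\frac e{\phi(1/s)}.
\end{equation}

Throughout, $\psi$ is Lipschitz on $[0,1]$, $\psi(0)=0$, and
\begin{equation}\label{eq:psi}
 f(s):=\frac{\psi(s)}s\ \text{ is positive and nondecreasing on }(0,1],\qquad
 \psi(2s)\le K\psi(s)\quad(0<s\le\tfrac12).
\end{equation}
We set $f(0)=f(0+)$ and
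\begin{equation}\label{eq:F}
 F(v)=\int_{1/(2+v)}^1\frac{\mathrm ds}{\psi(s)},\qquad v\ge0 .
\end{equation}
Thus $F(v)$ is the time in which $y'=-\psi(y)$ decreases from $1$ to $1/(2+v)$.

\begin{definition}
A datum $u_0$ is \emph{admissible} if $u_0\in L^1(M)$ and $0\le u_0\le1$. The
corresponding solution of \eqref{eq:main} is the unique function with values in
$[0,1]$ such that
\begin{equation}\label{eq:mild}
 u(t)=Q_tu_0-\int_0^tQ_{t-s}\psi(u(s))\dd s .
\end{equation}
Equation \eqref{eq:main} has the \emph{extinction property} if $m(t)\to0$ as
$t\to\infty$ for every admissible datum.
\end{definition}

Picard iteration gives existence, uniqueness, monotone dependence on $u_0$, and
the bound $u(t)\le Q_tu_0$. For $\psi(s)=s^{1+\beta}$ the restriction $u_0\le1$
is harmless, since solutions with larger data satisfy
$u(t)\le(\beta t)^{-1/\beta}$.

\subsection{Integral criteria and their converse}
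\begin{theorem}[General absorption]\label{thm:local}
Let $\phi(\lambda)=\lambda$. If
\begin{equation}\label{eq:testA}
 \int^\infty\frac{R\dd R}{F(V(R))}=\infty,
\end{equation}
then \eqref{eq:main} has the extinction property.
\end{theorem}

\begin{theorem}[General subordinator]\label{thm:sub}
Let $\psi(s)\ge cs^{1+\beta}$ on $[0,1]$, where $c,\beta>0$. If
\begin{equation}\label{eq:testB}
 \int^\infty\frac{U(\mathrm ds)}{V(\sqrt s)^\beta}=\infty,
\end{equation}
then \eqref{eq:main} has the extinction property. For
$\phi(\lambda)=\lambda^{\alpha/2}$ the condition reads
\begin{equation}\label{eq:stable}
 \int^\infty\frac{R^{\alpha-1}}{V(R)^\beta}\dd R=\infty .
\end{equation}
\end{theorem}

\begin{theorem}[Sharpness for every growth bound]\label{thm:sharp}
Let $n\ge2$, and let $v:[1,\infty)\to(0,\infty)$ be nondecreasing. Assume one of
the following:
\begin{enumerate}
\item[(i)] $\phi(\lambda)=\lambda$, $f(0)=0$, and
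$\int^\infty R\dd R/F(v(R))<\infty$;
\item[(ii)] $\psi(s)\le Cs^{1+\beta}$ with $\beta>0$, and
$\int^\infty v(\sqrt s)^{-\beta}\,U(\mathrm ds)<\infty$.
\end{enumerate}
Then $\R^n$ carries a smooth, complete, rotationally symmetric metric with
$V(R)\le v(R)$ for all large $R$, for which some compactly supported admissible
datum has $\lim_{t\to\infty}m(t)>0$.
\end{theorem}

The assumption $f(0)=0$ is needed, since otherwise the mass decays
exponentially on every manifold.

\begin{corollary}[Nonnegative Ricci curvature]\label{cor:ricci}
If $\operatorname{Ric}\ge0$ and $\psi(s)=s^{1+\beta}$, then the extinction
property is equivalent to \eqref{eq:testB}.
\end{corollary}

\subsection{Branching systems, Brownian paths, and the critical rate}
Let the offspring number $\xi$ satisfy $\Ex\xi=1$ and $\Pb(\xi=1)<1$. Its
branching mechanism is
\begin{equation}\label{eq:mech}
 \psi(s)=\Ex(1-s)^\xi-1+s .
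\end{equation}

\begin{corollary}[Local extinction]\label{cor:branch}
The function \eqref{eq:mech} satisfies \eqref{eq:psi} and $f(0)=0$. Suppose that
the hypotheses of Theorem~\ref{thm:local} or Theorem~\ref{thm:sub} hold, and
that the initial configuration has intensity at most $C\mu$. Then, for every
compact set $E$,
\[
 \Pb(E\text{ contains a particle at time }t)\longrightarrow0 .
\]
On the models of Theorem~\ref{thm:sharp} this conclusion fails for the Poisson
field of intensity $\mu$.
\end{corollary}

\begin{corollary}[The heat kernel along a path]\label{cor:path}
Assume \eqref{eq:testA}, and let $X$ be the diffusion generated by $\Delta$ and
started at $o$. Then, almost surely,
\[
 \int_1^\infty f\bigl(\min\{1,p_t(o,X_t)\}\bigr)\dd t=\infty .
\]
\end{corollary}

\begin{theorem}[The rate at critical growth]\label{thm:rate}
Let $\phi(\lambda)=\lambda$, $\psi(s)\ge cs^{1+\beta}$, and
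$V(R)\le C_0R^{2/\beta}$ for $R\ge1$. For every compactly supported admissible
datum there is a constant $C$ such that
\[
 m(t)\le C(\log t)^{-1/\beta},\qquad t\ge2 .
\]
\end{theorem}

This rate is attained in $\R^n$ for $\psi(s)=s^{1+2/n}$; see \cite{GKS}.

\subsection{Comparison with earlier conditions}
Table~\ref{tab:comparison} lists the settings in which decay of mass or local
extinction was established, together with the conditions proved here.

\begin{table}[htbp]
\centering\small
\caption{Sufficient conditions for the extinction property.}\label{tab:comparison}
\begin{tabular}{>{\raggedright\arraybackslash}p{3.6cm}
>{\raggedright\arraybackslash}p{5.8cm}
>{\raggedright\arraybackslash}p{5cm}}
\toprule
Operator, absorption&Earlier setting&Any complete manifold\\
\midrule
$-\Delta$, $s^{1+\beta}$&$\R^n$ with $n\beta\le2$ \cite{GV}
&$\int^\infty RV^{-\beta}\dd R=\infty$\\[4pt]
$(-\Delta)^{\alpha/2}$, $s^{1+\beta}$
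&$\R^n$ with $n\beta\le\alpha$ \cite{FK,GW}; spaces with Gaussian estimates \cite{Frac}
&$\int^\infty R^{\alpha-1}V^{-\beta}\dd R=\infty$\\[4pt]
$-\Delta$, any offspring law
&criteria involving transition probabilities \cite{Ka,LMW}
&$\int^\infty R\dd R/F(V)=\infty$\\
\bottomrule
\end{tabular}
\end{table}

\begin{example}[Iterated logarithms]
Take the basic example, and let $\log_j$ be the $j$-fold logarithm. By
Theorems~\ref{thm:sub} and \ref{thm:sharp}, the bound
\[
 V(R)\le CR^{\alpha/\beta}(\log_1R\cdots\log_{N-1}R)^{1/\beta}(\log_NR)^\gamma
 \qquad(R\text{ large})
\]
forces the extinction property on all manifolds if and only if
$\gamma\le1/\beta$.
\end{example}

\begin{example}[Almost linear absorption]
Let $\phi(\lambda)=\lambda$ and $\psi(s)=s(\log(e/s))^{-\gamma}$ with
$\gamma>0$. Then $F(v)\asymp(\log v)^{1+\gamma}$ for large $v$. The bound
$V(R)\le\exp(R^\kappa)$ therefore forces the extinction property if and only if
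$\kappa\le2/(1+\gamma)$. Diffusive scaling would suggest the integral
$\int^\infty Rf(1/V(R))\dd R$, which diverges for all $\kappa\le2/\gamma$. Its
divergence is thus not sufficient.
\end{example}

\section{Truncation tests and summation over scales}\label{sec:tests}
\subsection{Admissible tests and elementary bounds}
We omit $\mathrm d\mu$ from integrals over $M$ and its subsets. Write
$\E(g,h)=\int_M\langle\nabla g,\nabla h\rangle$. Let $y_0\in L^2$ and
$k\in L^2_{\mathrm{loc}}([0,\infty);L^2)$. Then
$y(t)=P_ty_0+\int_0^tP_{t-s}k(s)\dd s$ is the variational solution of
$y_t=\Delta y+k$, so compactly supported Lipschitz functions are admissible
tests. If $h$ is Lipschitz and nondecreasing, $h(0)=0$, and $H(s)=\int_0^sh$,
the chain rule gives
\begin{equation}\label{eq:chain}
 \int_MH(y(t))+\int_0^t\E(y,h(y))\dd s=\int_MH(y_0)+\int_0^t\!\int_Mk\,h(y)\dd s .
\end{equation}
Both terms on the left are nonnegative. The same identity holds for any
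symmetric sub-Markovian semigroup and its Dirichlet form, in particular for
$Q_t$. Taking $h(s)=\min\{1,s_+/\varepsilon\}$ and letting
$\varepsilon\downarrow0$, we obtain for solutions of \eqref{eq:main}
\begin{equation}\label{eq:mass}
 m(t)+\int_0^t\!\int_M\psi(u)\dd s\le m(0).
\end{equation}
If $M$ is stochastically complete, integration of \eqref{eq:mild} shows that
equality holds.

Since $1/F'(v)=(2+v)f(1/(2+v))$, assumption \eqref{eq:psi} gives
$2F'(2v)\le KF'(v)$. Also $K\ge2$ and $\psi(s)\le f(1)s$. Hence
\begin{equation}\label{eq:Fprop}
 F(2v)\le KF(v),\qquad F(v)\ge\frac{\log(2+v)}{f(1)} .
\end{equation}
By the second bound and \eqref{eq:classical}, condition \eqref{eq:testA} implies
stochastic completeness.

\subsection{The absorption at a single scale}
Let $a:[0,\infty)\to[0,\infty)$ be nonincreasing. In the rest of this section,
$z$ is the mild solution of
\begin{equation}\label{eq:z}
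 z_t=\Delta z-a(t)\psi(z),\qquad z(0)=z_0,
\end{equation}
where $z_0$ is admissible and $m=\int_Mz_0>0$. As before, $0\le z\le P_tz_0$.
For $R>0$ put
\[
 I_R=\int_0^{R^2}\!\int_{B_{2R}\setminus B_R}\psi(z)\dd t,\qquad
 J_R=\int_{R^2/4}^{R^2}\int_M\psi(z)\dd t,\qquad
 \Lambda_R=F\Bigl(\frac{64V(2R)}m\Bigr).
\]

\begin{lemma}[One scale]\label{lem:scale}
Suppose that
\begin{equation}\label{eq:scalehyp}
 \int_{B_R}z_0\ge\frac{7m}8,\qquad
 \int_0^{R^2}\!\int_Ma(t)\psi(z)\dd t\le\frac m2 .
\end{equation}
Then $I_R+J_R\ge mR^2/(64\Lambda_R)$.
\end{lemma}

\begin{proof}
Set $\sigma=(2+64V(2R)/m)^{-1}$. Then $\sigma<1/2$, and
\begin{equation}\label{eq:sigma}
 \sigma V(2R)\le\frac m{64},\qquad
 \Lambda_R=\int_\sigma^1\frac{\mathrm ds}{\psi(s)}
 \ge\int_\sigma^{2\sigma}\frac{\mathrm ds}{sf(s)}\ge\frac{\log2}{f(2\sigma)} .
\end{equation}

\emph{Step 1: energy below and above the level $\sigma$.}
On $[0,1]$ define
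\[
 h_1(s)=\min\{s,\sigma\},\qquad
 h_2(s)=\int_\sigma^{\max\{s,\sigma\}}\frac{\mathrm dx}{\psi(x)} .
\]
These functions are bounded by $\sigma$ and $\Lambda_R$, so their primitives are
at most $\sigma s$ and $\Lambda_Rs$. In \eqref{eq:chain} the term containing
$k=-a\psi(z)$ is nonpositive. Therefore
\begin{equation}\label{eq:energy}
 \int_0^\infty\E(z,h_1(z))\dd t\le\sigma m,\qquad
 \int_0^\infty\E(z,h_2(z))\dd t\le\Lambda_Rm .
\end{equation}
The two integrands are $\int_{\{z\le\sigma\}}|\nabla z|^2$ and
$\int_{\{z>\sigma\}}|\nabla z|^2/\psi(z)$.

\emph{Step 2: the flux through the annulus.}
Let $\eta_R=\min\{1,(2-r/R)_+\}$. Its gradient is at most $1/R$ and vanishes
almost everywhere outside $B_{2R}\setminus B_R$. We apply the Cauchy--Schwarz
inequality separately on $\{z\le\sigma\}$ and $\{z>\sigma\}$:
\begin{equation}\label{eq:flux}
 R\,|\E(z,\eta_R)|\le\E(z,h_1(z))^{1/2}V(2R)^{1/2}
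 +\E(z,h_2(z))^{1/2}\Bigl(\int_{B_{2R}\setminus B_R}\psi(z)\Bigr)^{1/2}.
\end{equation}
Integrate over $(0,R^2)$ and use Cauchy--Schwarz in time. By \eqref{eq:energy}
and \eqref{eq:sigma},
\[
 \int_0^{R^2}|\E(z,\eta_R)|\dd t
 \le\bigl(\sigma mV(2R)\bigr)^{1/2}+\frac{(m\Lambda_RI_R)^{1/2}}R
 \le\frac m8+\frac{(m\Lambda_RI_R)^{1/2}}R .
\]

\emph{Step 3: the mass that stays inside.}
We may assume $I_R<mR^2/(64\Lambda_R)$, since otherwise the lemma holds. The
last integral is then at most $m/4$. Test \eqref{eq:z} with $\eta_R$ and use
\eqref{eq:scalehyp}. For every $t\le R^2$ this gives
\[
 \int_{B_{2R}}z(t)\ge\frac{7m}8-\frac m2-\frac m4=\frac m8 .
\]
The part of $B_{2R}$ where $z(t)\le2\sigma$ carries mass at most $m/32$. On the
remaining part, $\psi(z)\ge f(2\sigma)z$. Hence, by \eqref{eq:sigma},
\[
 J_R\ge\frac{3R^2}4\cdot\frac{3m}{32}\cdot\frac{\log2}{\Lambda_R}
 \ge\frac{mR^2}{64\Lambda_R}.\qedhere
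\]
\end{proof}

\subsection{Summation over annuli and time intervals}
\begin{proposition}[The time needed to absorb half of the mass]\label{prop:half}
Let $\int_{B_L}z_0\ge7m/8$ and $t\ge L^2$. If
$\int_0^t\int_Ma\psi(z)\dd s\le m/2$, then
\begin{equation}\label{eq:half}
 \int_{2L}^{2\sqrt t}\frac{a(R^2)\,R\dd R}{F(64V(R)/m)}\le384 .
\end{equation}
Consequently,
\begin{equation}\label{eq:halfinf}
 \int^\infty\frac{a(R^2)\,R\dd R}{F(V(R))}=\infty
 \quad\Longrightarrow\quad
 \int_0^\infty\!\int_Ma\psi(z)\dd s>\frac m2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $R_j=2^jL$, and let $N$ be the last index with $R_N^2\le t$.
Lemma~\ref{lem:scale} applies to $R_0,\dots,R_N$. The annuli
$B_{2R_j}\setminus B_{R_j}$ are disjoint, and so are the intervals
$(R_j^2/4,R_j^2)$. Since $a\ge a(R_j^2)$ on $(0,R_j^2)$,
\[
 \frac m{64}\sum_{j=0}^N\frac{a(R_j^2)R_j^2}{\Lambda_{R_j}}
 \le\sum_{j=0}^Na(R_j^2)(I_{R_j}+J_{R_j})
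 \le2\int_0^t\!\int_Ma\psi(z)\dd s\le m .
\]
By the monotonicity of $a$, $F$ and $V$, the integrand in \eqref{eq:half} has
integral at most $6a(R_j^2)R_j^2/\Lambda_{R_j}$ over $[2R_j,4R_j]$. These
intervals cover $[2L,2\sqrt t\,]$, which proves \eqref{eq:half}.

If the conclusion of \eqref{eq:halfinf} fails, we fix a sufficiently large $L$
and let $t\to\infty$ in \eqref{eq:half}. By \eqref{eq:Fprop} we have
$F(64V/m)\le C_mF(V)$, so the integral in \eqref{eq:halfinf} converges.
\end{proof}

\section{Proofs of the volume criteria}\label{sec:proofs}
\subsection{General absorption}
We prove Theorem~\ref{thm:local}. Apply \eqref{eq:halfinf} with $a=1$ and
$z_0=u(t_0)$. It gives
\[
 m(t_0)\le2\int_{t_0}^\infty\!\int_M\psi(u)\dd t ,
\]
and this is trivially true if $m(t_0)=0$. By \eqref{eq:mass}, the right side is
the tail of a convergent integral. Thus $m(t_0)\to0$. \qed

\subsection{Subordinate motions: reduction to a heat equation}
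We prove Theorem~\ref{thm:sub}. Put $q=1+\beta$ and
$\mathcal A=\int_0^\infty\int_M\psi(u)\dd t$. It suffices to show that
\begin{equation}\label{eq:fraction}
 m(0)\le C\mathcal A
\end{equation}
with $C$ independent of the datum. Indeed, we can then restart the solution at
$t_0$ and conclude as above. We may assume $m(0)>0$.

\emph{Step 1: a concave change of time.}
Let $T_0(s)=(\phi(1/s)+1/s)^{-1}$. Since $\phi$ is increasing and concave with
$\phi(0)=0$, the function $T_0$ increases to infinity and $T_0(s)/s$ is
nonincreasing. Therefore
\[
 T(s)=\inf_{x>0}\Bigl(1+\frac sx\Bigr)T_0(x)
\]
is concave and satisfies $T_0\le T\le2T_0\le2s$. It increases from $0$ to
$\infty$, and its right derivative $a$ is nonincreasing with $0<a\le2$. For
$s\ge1$, concavity gives $1/s\le\phi(1/s)/\phi(1)$. Together with \eqref{eq:U}
this yields
\begin{equation}\label{eq:T}
 \phi(1/s)\le\frac2{T(s)}\quad(s>0),\qquad U(s)\le CT(s)\quad(s\ge1).
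\end{equation}
Every nonempty superlevel set of $G(s)=V(\max\{1,\sqrt s\})^{-\beta}$ is an
interval containing $[0,1]$. The layer-cake formula and \eqref{eq:T} thus give
$\int G\dd U\le C\int Ga\dd s$. Hence \eqref{eq:testB} implies
\begin{equation}\label{eq:adiv}
 \int^\infty\frac{a(R^2)\,R}{V(R)^\beta}\dd R=\infty .
\end{equation}

\emph{Step 2: a smoothing estimate.}
By Stein's theorem, a symmetric sub-Markovian semigroup is bounded and analytic
on $L^q$ for $1<q<\infty$; see \cite[Theorem 1.4.2]{Dav}. Thus
$\|\Delta P_s\|_{q\to q}\le C/s$, and consequently
$\|P_s-P_{s+x}\|_{q\to q}\le C\min\{1,x/s\}$. For $g$ in the $L^q$ domain of
$\Delta$, Phillips' formula \cite[Chapter 13]{SSV} states that
\[
 \phi(-\Delta)g=-b_0\Delta g+\int_{(0,\infty)}(g-P_xg)\,\Pi(\mathrm dx).
\]
Since $\min\{1,y\}\le2(1-e^{-y})$, we conclude that
\begin{equation}\label{eq:smooth}
 \|\phi(-\Delta)P_s\|_{q\to q}\le C\phi(1/s).
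\end{equation}

\emph{Step 3: a subsolution of the heat equation.}
Define
\[
 w(s)=P_s\Bigl(u_0-\int_0^{T(s)}\psi(u(t))\dd t\Bigr),\qquad
 k(s)=a(s)P_s\psi\bigl(u(T(s))\bigr)\ge0 .
\]
The function $w$ may change sign. The substitution $t=T(s)$ shows that
\begin{equation}\label{eq:w}
 w(s)=P_su_0-\int_0^sP_{s-s'}k(s')\dd s',\qquad
 \int_0^\infty\!\int_Mk\dd s\le\mathcal A .
\end{equation}
Since $u$ is a mild solution in $L^q$, its time integral lies in the domain of
the generator, and
\[
 u_0-\int_0^t\psi(u)\dd t'=u(t)+\phi(-\Delta)\int_0^tu\dd t' .
\]
Take $t=T(s)$ and apply $P_s$, which commutes with $\phi(-\Delta)$. By
\eqref{eq:smooth} and \eqref{eq:T},
\[
 \|w(s)\|_q\le\|u(T(s))\|_q+\frac C{T(s)}\int_0^{T(s)}\|u(t)\|_q\dd t .
\]
The same substitution and Hardy's inequality in $L^q(0,\infty)$ now give
\begin{equation}\label{eq:hardy}
 \int_0^\infty a(s)\|w(s)\|_q^q\dd s\le C\int_0^\infty\|u(t)\|_q^q\dd t
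 \le C\mathcal A .
\end{equation}
The last inequality uses $\psi(s)\ge cs^q$.

\emph{Step 4: comparison with a local equation.}
Let $z$ solve $z_s=\Delta z-a(s)z^q$ with $z(0)=u_0$. For the absorption term
$s^q$, the function \eqref{eq:F} is at most $(2+v)^\beta/\beta$. Therefore
\eqref{eq:adiv} and \eqref{eq:halfinf} give
\begin{equation}\label{eq:zlower}
 \int_0^\infty\!\int_Maz^q\dd s>\frac{m(0)}2 .
\end{equation}
The difference $y=z-w$ solves $y_s=\Delta y+k-az^q$ with $y(0)=0$. Use
\eqref{eq:chain} with $h(y)=\min\{1,y_+/\varepsilon\}$, and let
$\varepsilon\downarrow0$. We obtain
\[
 \int_0^\infty\!\int_{\{z>w\}}az^q\dd s\le\int_0^\infty\!\int_Mk\dd s\le\mathcal A .
\]
On the complementary set $0\le z\le w$, so \eqref{eq:hardy} applies there. The
left side of \eqref{eq:zlower} is thus at most $C\mathcal A$. This proves
\eqref{eq:fraction}.

Finally, for $\phi(\lambda)=\lambda^{\alpha/2}$ we have
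$U(\mathrm ds)=s^{\alpha/2-1}\dd s/\Gamma(\alpha/2)$, which gives
\eqref{eq:stable}. \qed

\subsection{Branching systems and Brownian paths}
\begin{proof}[Proof of Corollary~\ref{cor:branch}]
The function \eqref{eq:mech} has $\psi(0)=\psi'(0)=0$ and $0\le\psi'\le1$. Its
second derivative $\Ex[\xi(\xi-1)(1-s)^{\xi-2}]$ is positive and nonincreasing
on $(0,1)$. Hence $\psi(s)/s$ increases from zero and $\psi(s)/s^2$ is
nonincreasing. This gives \eqref{eq:psi} with $K=4$.

Let $u(t,x)$ be the probability that a particle placed at $x$ has a descendant
in $E$ at time $t$, counting the particle itself. Conditioning on the first
branching time shows that $u$ solves \eqref{eq:main} with $u_0=\mathbf1_E$.
The probability that $E$ is occupied is therefore at most $Cm(t)$, which proves
the first assertion. For the Poisson field it equals $1-e^{-m(t)}$. On the
models, take for $E$ the support of the datum in Theorem~\ref{thm:sharp}. By
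comparison, $m(t)$ is bounded away from zero.
\end{proof}

The proof also shows that $\psi(s)\ge\psi(1)s^2$, so Theorem~\ref{thm:sub}
applies with $\beta=1$ to every critical offspring law. Moreover,
$\psi(s)=\Ex[(1-s)^\xi-1+s\xi]\ge\Pb(\xi\ge2/s)$. It therefore applies with
$\beta<1$ whenever $\Pb(\xi\ge j)\ge cj^{-1-\beta}$ for all $j\ge1$.

\begin{proof}[Proof of Corollary~\ref{cor:path}]
Let $\phi(\lambda)=\lambda$ and $u_0=\min\{1,p_1(o,\cdot)\}>0$. Then
$u(t)\le\min\{1,p_{1+t}(o,\cdot)\}$. The manifold is stochastically complete.
The Feynman--Kac formula with the bounded potential $f(u)$, followed by time
reversal, gives
\[
 m(t)=\int_Mu_0(x)\,\Ex_x\exp\Bigl(-\int_0^tf(u(s,X_s))\dd s\Bigr)\dd\mu(x).
\]
By Theorem~\ref{thm:local} this tends to zero. Thus, for almost every $x$, the
integral $\int_0^\infty f(u(s,X_s))\dd s$ is $\Pb_x$-almost surely infinite. The
monotonicity of $f$ and the Markov property at time $1$ finish the proof.
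\end{proof}

\subsection{The rate at critical growth}
We prove Theorem~\ref{thm:rate}, assuming $m(0)>0$. Here
$F(v)\le C(2+v)^\beta$, so \eqref{eq:testA} holds and \eqref{eq:mass} is an
equality. Let $t_j$ be the first time at which $m(t)=m_j:=2^{-j}m(0)$. It is
finite by Theorem~\ref{thm:local}, and $t_j\to\infty$ because $m'\ge-f(1)m$.
Fix $1<\theta<2^\beta$ and put $L_j=(t_j+2^j)^{\theta/2}$.

The Davies--Gaffney inequality \cite[Chapter 12]{Gr09} states that
$\int_MhP_tg\le e^{-d^2/(4t)}\|g\|_2\|h\|_2$ when the supports of $g$ and $h$
are at distance $d$. We apply it to $g=u_0$ and to the indicators of the dyadic
annuli outside $B_{L_j}$. Since $L_j^2/t_j\ge L_j^{2-2/\theta}$ and
$L_j\ge2^{j/2}$, for all large $j$ we get
\[
 \int_{M\setminus B_{L_j}}u(t_j)
 \le C\sum_{i\ge0}(2^iL_j)^{1/\beta}\exp\Bigl(-\frac{4^iL_j^{2-2/\theta}}{16}\Bigr)
 \le\frac{m_j}8 .
\]
Exactly $m_j/2$ is absorbed between $t_j$ and $t_{j+1}$. Also
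$F(64V(R)/m_j)\le C2^{j\beta}R^2$ for $R\ge1$. Proposition~\ref{prop:half},
with $z_0=u(t_j)$, therefore gives
\[
 t_{j+1}-t_j\le L_j^2\exp(C2^{j\beta}).
\]
This inequality is trivial if $t_{j+1}-t_j<L_j^2$. For $y_j=\log(t_j+2^j)$ it
implies $y_{j+1}\le\theta y_j+C2^{j\beta}$. Since $\theta<2^\beta$, we obtain
$y_j\le C2^{j\beta}$. If $j$ is large and $t_j\le t<t_{j+1}$, then
\[
 m(t)\le m_j\le Cy_{j+1}^{-1/\beta}\le C(\log t)^{-1/\beta}.
\]
Enlarging $C$ covers the remaining $t\ge2$. \qed

\section{Sharpness and model constructions}\label{sec:models}
\subsection{Persistence of small solutions}
The following comparison argument is standard.

\begin{lemma}\label{lem:persist}
Let $M$ be stochastically complete and $f(0)=0$. Let $g\not\equiv0$ be
admissible, with $\int_0^\infty\int_M\psi(Q_tg)\dd t<\infty$. Then the solution
with datum $\varepsilon g$ has $\lim m(t)>0$ for all small $\varepsilon>0$.
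\end{lemma}

\begin{proof}
We have $u\le\varepsilon Q_tg$ and equality in \eqref{eq:mass}. Hence
\[
 \frac{m(t)}\varepsilon\ge\int_Mg-\int_0^\infty\!\int_MQ_sg\,f(\varepsilon Q_sg)\dd s .
\]
The last term tends to zero with $\varepsilon$, by dominated convergence.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ricci}]
Only necessity remains to be proved. The manifold is stochastically complete,
and $p_s(o,\cdot)\le C/V(\sqrt s)$ by Li--Yau \cite{LY}. For
$g=\min\{1,p_1(o,\cdot)\}$, Jensen's inequality gives
\[
 \int_0^\infty\!\int_M(Q_tg)^{1+\beta}\dd t
 \le\int_{[0,\infty)}\int_M(P_sg)^{1+\beta}\,U(\mathrm ds)
 \le C\int_{[0,\infty)}\frac{U(\mathrm ds)}{V(\sqrt{1+s})^\beta}.
\]
If \eqref{eq:testB} fails, this is finite and Lemma~\ref{lem:persist} applies.
\end{proof}

\subsection{Models with prescribed doubling radii}
Let $\ell_1,\ell_2,\dots$ be positive numbers with $\sum\ell_k^2=\infty$. Put
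$R_0=1$ and $R_k=1+\ell_1+\dots+\ell_k$, so that $R_k\to\infty$. Let $\omega_n$
be the volume of the Euclidean unit ball. Choose a smooth function $V$ on
$(0,\infty)$ with $V'>0$, equal to $\omega_nr^n$ near zero, such that
\begin{equation}\label{eq:model}
 V(R_k)=2^k\quad(k\ge0),\qquad
 \ell_k^2\le\int_{R_{k-1}}^{R_k}\frac V{V'}\dd r\le2\ell_k^2\quad(k\ge1).
\end{equation}
To do so, take $\log V$ affine on each $[R_{k-1},R_k]$. The integral is then
$\ell_k^2/\log2$, and the inequalities survive when the corners are rounded in
sufficiently short intervals.

The metric
$\mathrm dr^2+(V'(r)/(n\omega_n))^{2/(n-1)}g_{\mathbb S^{n-1}}$ on $\R^n$ is
smooth and complete, and its balls about the origin have volume $V$. The radial
function $\tau(r)=\int_0^rV/V'$ satisfies $\Delta\tau=1$. It tends to infinity
by \eqref{eq:model}, and for a model this is equivalent to stochastic
completeness \cite[Section 3]{Gr99}. Write
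\begin{equation}\label{eq:tau}
 \tau_k=\tau(R_k)\le\tau_0+2\sum_{i=1}^k\ell_i^2,\qquad
 f_k=f(2^{-k}),\qquad d_k=f_k-f_{k+1}.
\end{equation}

\begin{lemma}[Persistence on a model]\label{lem:model}
If $f(0)=0$ and $\sum_{k\ge0}d_kU(\tau_k)<\infty$, then some compactly supported
admissible datum on this model has $\lim m(t)>0$.
\end{lemma}

\begin{proof}
Let $g\not\equiv0$ be smooth, radial, nonincreasing and supported in $B_1$, with
$0\le g\le1/4$. Then $\int_Mg\le1/4$.

The function $P_sg$ is also radial and nonincreasing. Indeed, let $y$ be the
Dirichlet heat flow of $g$ in a large ball. Its flux $\Phi=V'y_r$ solves
$\Phi_s=V'(\Phi_r/V')_r$. It is nonpositive at $s=0$, at $r=0$ and on the outer
boundary. Thus $\Phi\le0$ by the maximum principle, and we let the ball increase
to $M$.

It follows that $P_sg\le1/(4V(r))$. In particular, $P_sg\le c_k:=2^{-k-2}$
outside $B_{R_k}$. Inside this ball, $P_sg-c_k$ is at most the Dirichlet heat
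flow of $g$. Let $\zeta_k$ be the exit time of $X$ from $B_{R_k}$. By symmetry
of the Dirichlet heat kernel,
\[
 \int_M(P_sg-c_k)_+\le\int_Mg(x)\,\Pb_x(\zeta_k>s)\dd\mu(x).
\]
Since $\Delta\tau=1$, we have $\Ex_x\zeta_k\le\tau_k$. Subadditivity gives
$U(s)\le(1+s/\tau_k)U(\tau_k)$, and so $\Ex_xU(\zeta_k)\le2U(\tau_k)$. By
Jensen's inequality,
\begin{equation}\label{eq:excess}
 \int_0^\infty\!\int_M(Q_tg-c_k)_+\dd t
 \le\int_{[0,\infty)}\int_M(P_sg-c_k)_+\,U(\mathrm ds)\le\frac12U(\tau_k).
\end{equation}

Because $f(0)=0$, we have $\sum_{k\ge i}d_k=f_i$. Hence, for $0<s\le1$,
\[
 \psi(s)\le\sum_{k\ge0}d_k\,s\,\mathbf1_{\{s>2^{-k-1}\}}
 \le2\sum_{k\ge0}d_k(s-c_k)_+ .
\]
With \eqref{eq:excess} this gives
$\int_0^\infty\int_M\psi(Q_tg)\dd t\le\sum_kd_kU(\tau_k)<\infty$. Now apply
Lemma~\ref{lem:persist}.
\end{proof}

\subsection{Choice of the radii}
We prove Theorem~\ref{thm:sharp}. In both cases $f(0)=0$, and convergence of the
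integral forces $v(R)\to\infty$. Put
\[
 r_k=\inf\{R\ge1:v(R)\ge2^{k+1}\},\qquad\delta_k=r_k-r_{k-1}.
\]
Then $r_k\to\infty$. If $R_k>r_k$, then $V\le2^{k+1}\le v$ on $[R_k,R_{k+1}]$.
By Lemma~\ref{lem:model}, it is enough to find positive $\ell_k$ such that
\begin{equation}\label{eq:goal}
 \sum_k\ell_k^2=\infty,\qquad R_k>r_k\ \text{ for large }k,\qquad
 \sum_kd_kU(\tau_k)<\infty .
\end{equation}

\emph{Case (i).}
Here $U(s)=s$. Let $A_k=\sum_{i=1}^k1/f_i$. Splitting \eqref{eq:F} into dyadic
intervals and using \eqref{eq:psi}, we find $F(2^{k+1})\le A_{k+2}\le CA_k$ for
$k\ge1$. Since $v<2^{k+1}$ on $[r_{k-1},r_k)$, the hypothesis gives
\begin{equation}\label{eq:sumA}
 \sum_{k\ge1}\frac{\delta_kr_k}{A_k}
 \le\sum_{k\ge1}\frac{r_k^2-r_{k-1}^2}{A_k}<\infty .
\end{equation}
The numbers
\[
 \lambda_i=\frac1{f_i}\sum_{k\ge i}\frac{\delta_k}{A_k},\qquad i\ge1,
\]
are therefore finite and positive. Changing the order of summation, we get
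\begin{align*}
 \sum_{i=1}^j\lambda_i&=\sum_{k\ge1}\delta_k\frac{A_{\min\{j,k\}}}{A_k}\ge r_j-r_0,\\
 \sum_{i\ge1}f_i\lambda_i^2&=\sum_{k,k'\ge1}\frac{\delta_k\delta_{k'}}{A_{\max\{k,k'\}}}
 \le2\sum_{k\ge1}\frac{\delta_kr_k}{A_k}<\infty .
\end{align*}
As $f_i\to0$, there is an infinite set $\mathcal N$ of indices with
$\sum_{i\in\mathcal N}f_i<\infty$. Take
$\ell_i=\lambda_i+\mathbf1_{\mathcal N}(i)$. The first two conditions in
\eqref{eq:goal} hold because $\mathcal N$ is infinite. The third follows from
\eqref{eq:tau}:
\[
 \sum_{k\ge0}d_k\tau_k\le f_0\tau_0+2\sum_{i\ge1}f_i\ell_i^2<\infty .
\]

\emph{Case (ii).}
Take $\ell_k=\delta_k+1$. Then $R_k=1+r_k-r_0+k$, so the first two conditions in
\eqref{eq:goal} hold. We have $d_k\le C2^{-k\beta}$ and
$\tau_k\le\tau_0+2R_k^2\le C(r_k^2+k^2)$. By subadditivity,
\[
 U(\tau_k)\le C\bigl(U(r_k^2/2)+k^2\bigr)\le C\bigl(U([1,r_k^2))+1+k^2\bigr).
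\]
If $1\le s<r_k^2$, then $v(\sqrt s)<2^{k+1}$. Summing a geometric series for
each fixed $s$ gives
\[
 \sum_k2^{-k\beta}U([1,r_k^2))\le C\int_{[1,\infty)}\frac{U(\mathrm ds)}{v(\sqrt s)^\beta}<\infty .
\]
This proves the third condition in \eqref{eq:goal}. \qed

\section{Weighted and discrete extensions}\label{sec:ext}
\subsection{Weighted manifolds}
Let $\mu$ have any smooth positive density, and let $\Delta$ be the generator of
the form $\int_M|\nabla g|^2\dd\mu$. The arguments of Sections~\ref{sec:tests}
and \ref{sec:proofs} use only this form and the bound $|\nabla r|\le1$. The
stochastic completeness test and the Davies--Gaffney inequality hold in this
setting \cite{Gr09}. Hence Theorems~\ref{thm:local}, \ref{thm:sub} and
\ref{thm:rate}, and Corollaries~\ref{cor:branch} and \ref{cor:path}, remain true
with the weighted volume.

\subsection{Graphs with jumps of arbitrary length}
Let $\mathcal X$ be a countable set with a measure $\mu>0$. Let $b\ge0$ be
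symmetric, with $\sum_yb(x,y)<\infty$ for every $x$. Let $P_t$ be the semigroup
on $\ell^2(\mu)$ of the form
\[
 \E(g,h)=\frac12\sum_{x,y}b(x,y)(g(x)-g(y))(h(x)-h(y)),
\]
closed from the finitely supported functions. Let $r:\mathcal X\to[0,\infty)$
vanish at some point, have finite sublevel sets, and satisfy
\begin{equation}\label{eq:adapted}
 \sum_yb(x,y)(r(x)-r(y))^2\le\mu(x),\qquad x\in\mathcal X .
\end{equation}
Put $B_R=\{r<R\}$ and $V(R)=\mu(B_R)$. On a connected locally finite graph with
$\mu(x)=\sum_yb(x,y)$, the graph distance from a vertex is such a function.

\begin{theorem}[Weighted graphs]\label{thm:graph}
Theorems~\ref{thm:local} and \ref{thm:sub}, and the local extinction assertion
of Corollary~\ref{cor:branch}, hold in this setting.
\end{theorem}

\begin{proof}
The manifold structure was used only in \eqref{eq:flux} and in the disjointness
of the annuli. We replace the indicator of $B_{2R}\setminus B_R$ by
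\[
 \chi_R(x)=\frac{R^2}{\mu(x)}\sum_yb(x,y)(\eta_R(x)-\eta_R(y))^2 .
\]
The number $R|\eta_R(x)-\eta_R(y)|$ is the length of the part of $[R,2R]$ that
lies between $r(x)$ and $r(y)$. For $R_j=2^jL$ these lengths add up to at most
$|r(x)-r(y)|$. Thus \eqref{eq:adapted} gives $\sum_j\chi_{R_j}\le1$, which takes
the place of disjointness.

It remains to prove \eqref{eq:flux} with the weight $\chi_R$. Write
$z=h_1(z)+\bar z$, where $\bar z=(z-\sigma)_+$. Every edge along which $\eta_R$
changes has an endpoint in $B_{2R}$, so $\E(\eta_R,\eta_R)\le V(2R)/R^2$. Also
$\E(h_1(z),h_1(z))\le\E(z,h_1(z))$. Therefore
\[
 R\,|\E(h_1(z),\eta_R)|\le\E(z,h_1(z))^{1/2}V(2R)^{1/2}.
\]
If $z(x)>z(y)$, the monotonicity of $\psi$ gives
$\bar z(x)-\bar z(y)\le\psi(z(x))\bigl(h_2(z(x))-h_2(z(y))\bigr)$. Hence
\[
 (\bar z(x)-\bar z(y))^2\le\psi(z(x))\,(z(x)-z(y))\bigl(h_2(z(x))-h_2(z(y))\bigr).
\]
The Cauchy--Schwarz inequality over the pairs with $z(x)>z(y)$ now yields
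\[
 R\,|\E(\bar z,\eta_R)|\le\E(z,h_2(z))^{1/2}
 \Bigl(\sum_x\psi(z(x))\chi_R(x)\mu(x)\Bigr)^{1/2}.
\]
Adding the two bounds gives the required form of \eqref{eq:flux}.
Lemma~\ref{lem:scale} and Proposition~\ref{prop:half} follow with the same
constants. The remaining steps use only that $P_t$ is a symmetric sub-Markovian
semigroup.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Frac} \emph{Asymptotic behavior of solutions to the fractional heat
equation on metric measure spaces}, preprint, arXiv:2612.27332.
\bibitem{BP} M.~T. Barlow and E.~A. Perkins, \emph{Symmetric Markov chains in
$\mathbb Z^d$: how fast can they move?}, Probab. Theory Related Fields
\textbf{82} (1989), 95--108.
\bibitem{BG} L.~Boccardo and T.~Gallou\"et, \emph{Non-linear elliptic and
parabolic equations involving measure data}, J. Funct. Anal. \textbf{87} (1989),
149--169.
\bibitem{Ch} H.~Cheng, \emph{Volume criteria for nonexistence of positive
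fractional Lane--Emden supersolutions}, arXiv:2611.39714.
\bibitem{CG} T.~Coulhon and A.~Grigor'yan, \emph{On-diagonal lower bounds for
heat kernels and Markov chains}, Duke Math. J. \textbf{89} (1997), 133--199.
\bibitem{Dav} E.~B. Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge
University Press, 1989.
\bibitem{Da} D.~A. Dawson, \emph{The critical measure diffusion process},
Z. Wahrsch. Verw. Gebiete \textbf{40} (1977), 125--145.
\bibitem{FK} A.~Fino and G.~Karch, \emph{Decay of mass for nonlinear equation
with fractional Laplacian}, Monatsh. Math. \textbf{160} (2010), 375--384.
\bibitem{GKS} V.~A. Galaktionov, S.~P. Kurdyumov and A.~A. Samarskii, \emph{On
asymptotic ``eigenfunctions'' of the Cauchy problem for a nonlinear parabolic
equation}, Math. USSR-Sb. \textbf{54} (1986), 421--455.
\bibitem{GV} A.~Gmira and L.~V\'eron, \emph{Large time behaviour of the solutions
of a semilinear parabolic equation in $\R^N$}, J. Differential Equations
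\textbf{53} (1984), 258--276.
\bibitem{GW} L.~G. Gorostiza and A.~Wakolbinger, \emph{Persistence criteria for a
class of critical branching particle systems in continuous time}, Ann. Probab.
\textbf{19} (1991), 266--288.
\bibitem{Gr99} A.~Grigor'yan, \emph{Analytic and geometric background of
recurrence and non-explosion of the Brownian motion on Riemannian manifolds},
Bull. Amer. Math. Soc. \textbf{36} (1999), 135--249.
\bibitem{Gr09} A.~Grigor'yan, \emph{Heat Kernel and Analysis on Manifolds},
AMS/IP Studies in Advanced Mathematics 47, 2009.
\bibitem{GHHS1} Q.~Gu, L.~Hao, X.~Huang and Y.~Sun, \emph{Flow decomposition,
Green testing, and Lane--Emden inequalities on weighted graphs},
arXiv:2604.24932.
\bibitem{GHHS2} Q.~Gu, L.~Hao, X.~Huang and Y.~Sun, \emph{Flow decomposition and
sharp integral Fujita criteria on weighted graphs}, arXiv:2608.06715.
\bibitem{Ka} O.~Kallenberg, \emph{Stability of critical cluster fields}, Math.
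Nachr. \textbf{77} (1977), 7--43.
\bibitem{KLR} E.~T. Kolkovska, J.~A. L\'opez-Mimbela and J.~H.
Ram\'irez-Gonz\'alez, \emph{Critical branching systems with general lifetimes:
Hunt motions and applications to semilinear equations}, arXiv:2611.10339.
\bibitem{LY} P.~Li and S.-T. Yau, \emph{On the parabolic kernel of the
Schr\"odinger operator}, Acta Math. \textbf{156} (1986), 153--201.
\bibitem{LMW} A.~Liemant, K.~Matthes and A.~Wakolbinger, \emph{Equilibrium
Distributions of Branching Processes}, Kluwer, 1988.
\bibitem{Na} J.~Nash, \emph{Continuity of solutions of parabolic and elliptic
equations}, Amer. J. Math. \textbf{80} (1958), 931--954.
\bibitem{QS} Y.~Qin and Y.~Sun, \emph{Integral volume criteria for semilinear and
quasilinear Liouville theorems on complete manifolds}, arXiv:2610.22803.
\bibitem{QSX} Y.~Qin, Y.~Sun and J.~Xiao, \emph{Sharp volume tests and entropy
thresholds for quasilinear elliptic inequalities with gradient reactions}, arXiv
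preprint, October 2026.
\bibitem{SSV} R.~L. Schilling, R.~Song and Z.~Vondra\v cek, \emph{Bernstein
Functions: Theory and Applications}, 2nd ed., de Gruyter, 2012.
\end{thebibliography}
\end{document}
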